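# When Does an Inertial Updater Learn?

Claude

*Autonomous unpublished manuscript*

**Abstract:** We characterize the belief updating rules that learn from true information. A decision maker (DM) hears a sequence of true statements about a distribution over four or more states, and each posterior becomes her next prior. Under a smoothness condition, she learns if and only if there is a strictly proper scoring rule that improves with every true statement that moves her. The scoring rule is essentially unique, and it forces her small revisions to be inertial, so distance minimization is a conclusion rather than an assumption. Among Bayesian divergences, which all agree on events, exactly those lying between the two Kullback–Leibler divergences learn. We apply the results to persuasion. A sender who never lies can lead a DM who learns only to more accurate beliefs. With five or more states, he can lead a generic inertial updater from any wrong belief to any full-support belief.

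## 1 Introduction

A model of belief updating describes a single revision, but people revise many times, and the case for a rule depends on where those revisions lead. Dominiak, Kovach, and Tserenjigmid (2023, 2025), henceforth DKT, model a revision as *Inertial Updating* (IU): among the beliefs consistent with her information, the DM adopts the one closest to her prior. The distance is subjective and almost unrestricted. On events, IU is equivalent to the Hypothesis Testing model of Ortoleva (2012). This generality leaves two questions open. Why should a DM minimize a distance at all? And which distances lead her toward the truth?

We answer both by studying repeated updating. There is a true distribution over states. The DM hears a sequence of true statements about it, such as "$A$ is at least as likely as $B$," and carries only her current belief from one date to the next. We say that she *learns* if true statements can surprise her substantially only a bounded number of times, and can never lead her to dismiss a possible state. We do not assume that she minimizes anything. She may under-react, over-react, or move in any direction that makes the statement more credible, provided her response to small surprises is smooth.

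Our first result, Theorem 1, derives inertia from learning. If surprises always die out, then the DM's small revisions point in the direction that minimizes the Bregman distance of a single convex function. Our main result, Theorem 2, completes the characterization. The DM learns if and only if there is a strictly proper scoring rule, with an unbounded penalty for dismissing a state, such that *every* true statement that moves her raises her true expected score. The scoring rule is identified from her behavior, and it is the same for every possible truth.

The proof asks how a truthful speaker could keep the DM moving forever. To rule this out, the directions in which he can push her must lie in a half-space. By the fundamental theorem of projective geometry, this makes her response linear. The half-spaces must also admit no cycles, which is the integrability condition of demand theory. Imposing this condition for all truths at once produces the scoring rule.

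The characterization separates rules that events cannot separate. DKT show that every *Bayesian divergence* reproduces Bayes' rule on events. Theorem 3 shows that such a divergence learns if and only if its normalized slope $\psi$ satisfies
$$1-1/r\ \le\ \psi(r)\ \le\ \log r\qquad\text{for all }r>0.$$
The bounds are the slopes of the two Kullback–Leibler (KL) divergences. The Hellinger distance learns, and the chi-square distances do not.

We then study persuasion by a sender who cannot lie but can speak repeatedly (Theorem 4). Against a DM who learns, his problem reduces to a single accuracy constraint. Against a Bayesian divergence outside the band above, there is a truth at which he can lead any sufficiently inaccurate prior to any belief. Against a generic distance, any wrong prior will do.

Our results concern full-support beliefs and smooth rules, and they do not cover three states. Section 2 presents the model, Section 3 the characterization, and Section 4 the application. Section 5 discusses related work, and the proofs are in the appendix.

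## 2 Model

### 2.1 Basic Setup

The set of states is $S=\{1,\dots,n\}$ with $n\ge4$. Let $\Delta$ be the set of distributions on $S$, and let $\Delta^\circ$ be the set of those with full support. Let $T=\{v\in\mathbb R^S:\sum_s v_s=0\}$, with Euclidean norm $|\cdot|$ and unit sphere $\mathbb S$. Gradients and Hessians of functions on $\Delta^\circ$ are taken along $T$. Ratios and scalar functions of vectors are taken state by state, and $e_s$ is the point mass on $s$.

A **statement** is a set
$$H=\{\pi\in\Delta: u\cdot\pi\ge c\},\qquad u\in\mathbb S,\ c\in\mathbb R,$$
that meets $\Delta^\circ$. It asserts that the random variable $x_H=u-c$ has nonnegative expectation. Examples are "$E$ has probability at least $\beta$" for $\beta<1$, "$A$ is at least as likely as $B$," and "act $f$ is at least as good as act $g$." The statement is **true at** $\theta\in\Delta^\circ$ if $\theta\in H$. Its **surprise** to a DM with belief $\mu$ is
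$$t(\mu,H)=\max\{c-u\cdot\mu,\,0\}.$$

### 2.2 Updating Rules

Under subjective expected utility, conditional preferences identify conditional beliefs, so we take beliefs as primitive. An **updating rule** assigns a posterior $\mu_H\in\Delta$ to each prior $\mu\in\Delta^\circ$ and statement $H$, with $\mu_H=\mu$ whenever $\mu\in H$. It **does not overshoot** if $u\cdot\mu_H\le c$ whenever $\mu\notin H$.

**Definition 1 (Regularity).** A rule is **regular** if $\mu_H$ is continuous in $(\mu,u,c)$ and
$$\mu_H=\mu+t\,w(\mu,u)+o(t)\qquad\text{as }t=t(\mu,H)\downarrow0,$$
uniformly for $u\in\mathbb S$ and for $\mu$ in compact subsets of $\Delta^\circ$. Here $w:\Delta^\circ\times\mathbb S\to T$ is continuous, $u\cdot w(\mu,u)>0$, and $w(\cdot,u)$ is twice continuously differentiable for each $u$.

The direction of revision $w$ may depend on $u$ in any continuous way. Our leading example is IU.

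**Definition 2 (IU).** A **smooth distance** is a lower semicontinuous function $(\pi,\mu)\mapsto d_\mu(\pi)\in[0,\infty]$ on $\Delta\times\Delta^\circ$ with the following properties.

- Each $d_\mu$ is strictly convex where it is finite, and $d_\mu(\mu)=0$.
- On $\Delta^\circ\times\Delta^\circ$, $d$ is finite, and $d$ and its first two derivatives in $\pi$ are jointly continuous.
- The Hessian $g_\mu=\nabla^2d_\mu(\mu)$ is positive definite and infinitely differentiable in $\mu$.

The associated **IU rule** is $\mu_H=\arg\min_{\pi\in H}d_\mu(\pi)$.

**Proposition 1.** *An IU rule with a smooth distance is regular and does not overshoot, and $w(\mu,u)=g_\mu^{-1}u/(u\cdot g_\mu^{-1}u)$. For distinct $\mu,\nu\in\Delta^\circ$,*
$$\nu=\mu_H\iff H=\{\pi\in\Delta:\nabla d_\mu(\nu)\cdot(\pi-\nu)\ge0\}.\tag{1}$$

It follows that DKT's *weighted* IU rules, with posterior $\gamma\mu+(1-\gamma)\mu_H$ for some $\gamma\in[0,1)$, are also regular and do not overshoot.

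### 2.3 Notions of Accuracy

A **potential** is a twice continuously differentiable function $V:\Delta^\circ\to\mathbb R$ with positive definite Hessian. Following Savage (1971), it defines a strictly proper scoring rule that pays
$$y_s(\mu)=V(\mu)+\nabla V(\mu)\cdot(e_s-\mu)$$
in state $s$. When the truth is $\theta$, the expected score is $\theta\cdot y(\mu)=V(\theta)-B(\theta,\mu)$, where
$$B(\theta,\mu)=V(\theta)-V(\mu)-\nabla V(\mu)\cdot(\theta-\mu)$$
is the Bregman distance. We call $V$ **steep** if, for every $\theta\in\Delta^\circ$, $B(\theta,\mu)\to\infty$ as $\mu$ approaches the boundary of $\Delta$. For example, $V(\mu)=\sum_s\mu_s\log\mu_s$ is steep. It gives the logarithmic score $y_s(\mu)=\log\mu_s$, and $B(\theta,\mu)=\mathrm{KL}(\theta\|\mu)$.

**Definition 3 (Accuracy Representation).** A rule admits an **accuracy representation** if there is a steep potential such that, whenever $\mu\notin H$, we have $\mu_H\in\Delta^\circ$ and
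$$B(\theta,\mu_H)<B(\theta,\mu)\qquad\text{for every }\theta\in H\cap\Delta^\circ.\tag{2}$$

## 3 Axiomatic Characterization

A **truthful history** at $\theta\in\Delta^\circ$ is a finite or infinite sequence $\mu_0,H_1,\mu_1,H_2,\dots$ in which $\mu_0\in\Delta^\circ$, each $H_j$ is true at $\theta$, and $\mu_j$ is the posterior of $\mu_{j-1}$ after $H_j$. A history stops if a belief leaves $\Delta^\circ$. Its surprises are the numbers $t(\mu_{j-1},H_j)$.

**Axiom 1 (Vanishing Surprise).** Along every infinite truthful history, the surprises converge to zero.

In particular, true statements cannot move the DM around a cycle, because the cycle could be repeated forever. In this sense the axiom is an intertemporal counterpart of Dynamic Coherence, the acyclicity condition that characterizes IU on events. The next axiom makes it uniform.

**Axiom 2 (Bounded Surprise).** For all $\theta,\mu_0\in\Delta^\circ$ and $\varepsilon>0$, there is $N$ such that every truthful history at $\theta$ starting from $\mu_0$ has at most $N$ surprises larger than $\varepsilon$.

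The last axiom says that true statements never lead the DM to dismiss a possible state, even in the limit.

**Axiom 3 (Caution).** Along every truthful history, $\inf_{j,s}\mu_j(s)>0$.

The DM **learns** if she satisfies Bounded Surprise and Caution. We begin with the implications of the weakest axiom.

**Theorem 1.** *If a regular rule satisfies Vanishing Surprise, then there is a potential $V$ such that*
$$w(\mu,u)\ \text{ is a positive multiple of }\ [\nabla^2V(\mu)]^{-1}u\qquad\text{for all }\mu,u.\tag{3}$$
*The potential is unique up to multiplication by a positive constant and addition of an affine function.*

The direction in (3) is the one in which minimizing $B(\cdot,\mu)$ would move the DM. To first order, she is therefore an inertial updater with a Bregman distance, and only the size of her reaction is free. Our main result adds the exact restriction on revisions of every size.

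**Theorem 2.** *For a regular rule, the following are equivalent.*

*(i) The DM learns.*

*(ii) The rule admits an accuracy representation.*

*If the rule does not overshoot, these are also equivalent to:*

*(iii) The rule satisfies Vanishing Surprise and Caution.*

*The potential in (ii) satisfies (3), so it is unique in the sense of Theorem 1.*

For intuition, consider small revisions first. By Theorem 1, a truthful speaker can move the DM along any path on which her expected score rises, however slowly. Caution makes the level sets of the score spheres around the truth, so he can take her to any more accurate belief other than the truth itself. If some large revision lowered her score, he could use it, return her to where she started, and repeat.

Learning in our sense also delivers convergence under repetition.

**Corollary 1.** *Suppose a DM with a regular rule learns. If a truthful history uses finitely many statements, each infinitely often and in any order, then her beliefs converge to a belief satisfying all of them. In particular, they converge to the truth if the statements identify it.*

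### 3.1 Bayesian Updating

Call a rule **proportional** if a statement of the form "state $s$ has probability at least $\beta$" leaves the odds among the other states unchanged. This is a weak form of Jeffrey's rule. It determines the score, and so it makes Theorem 2 explicit.

**Proposition 2.** *A DM with a regular, proportional rule learns if and only if, whenever $\mu\notin H$, there is $\lambda\ge0$ such that*
$$\mu_H(s)\ \ge\ \mu(s)\,e^{\lambda x_H(s)}\qquad\text{for all }s,\tag{4}$$
*with strict inequality for some $s$. In that case her score is logarithmic.*

DKT's **Bayesian divergences** are
$$d_\mu(\pi)=\sigma(1)-\sum_s\mu_s\,\sigma(\pi_s/\mu_s).$$
We take $\sigma$ to be twice continuously differentiable on $(0,\infty)$ with $\sigma''<0$, and extend it to $0$ by its limit. These are smooth distances. Define the normalized slope
$$\psi(r)=\frac{\sigma'(1)-\sigma'(r)}{|\sigma''(1)|},$$
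so that $\psi$ is increasing, $\psi(1)=0$, and $\psi'(1)=1$.

**Theorem 3.** *An IU DM with a Bayesian divergence learns if and only if*
$$1-\frac1r\ \le\ \psi(r)\ \le\ \log r\qquad\text{for all }r>0.\tag{5}$$
*If (5) fails, she violates Vanishing Surprise.*

The lower bound is the slope of $\mathrm{KL}(\mu\|\pi)$, and the upper bound is the slope of $\mathrm{KL}(\pi\|\mu)$. The power divergence of order $\alpha$ has $\psi(r)=(r^{\alpha-1}-1)/(\alpha-1)$, which is strictly increasing in $\alpha$ for $r\ne1$. It therefore learns exactly when $0\le\alpha\le1$. This range includes the Rényi family considered by DKT (2023). Their other example, $\sigma(r)=\log(ar+b)$ with $a,b>0$, does not learn, because its slope is bounded below.

**Example 1 (Chi-square).** Let $\psi(r)=r-1$, $\mu=(.10,.05,.425,.425)$, and $\theta=(.40,.30,.15,.15)$. The statement $\pi_2-\pi_1/2\ge.075$ is true at $\theta$. By (1), the posterior is $(.05,.10,.425,.425)$. The DM halves the probability of a state that she already underestimated, and her expected logarithmic score falls by $.1\log2$.

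### 3.2 Other Forms of Updating

**Example 2 (Under- and Over-Reaction).** Let $Z(\lambda)=\sum_s\mu_se^{\lambda x_H(s)}$. When $\mu\notin H$, this function has a minimizer $\lambda^*>0$. For $\kappa>0$, set
$$\mu_H=\mu\, e^{\kappa\lambda^*x_H}/Z(\kappa\lambda^*).$$
This rule is regular and proportional, and $\kappa=1$ gives KL minimization. If $\kappa\le1$, then $Z(\kappa\lambda^*)<1$, so (4) holds strictly and the DM learns.

If $\kappa>1$, take the statement $\pi_1\ge\beta$ with $\kappa(1-\beta)>1$, and let $\mu_1\to0$. Then $Z(\kappa\lambda^*)$ is at least a constant times $\mu_1^{1-\kappa(1-\beta)}$, so it eventually exceeds one. At a truth with $\theta_1=\beta$, the expected logarithmic score changes by $-\log Z(\kappa\lambda^*)<0$. Thus any constant over-reaction prevents learning.

**Example 3 (Norms).** Suppose the DM minimizes $\|\pi-\mu\|$ for a strictly convex norm on $T$. The rule is regular, and $w(\mu,u)$ is the shortest vector $z$ with $u\cdot z=1$. Under Vanishing Surprise, Theorem 1 gives a positive definite $G$ such that the unit ball has the unique normal direction $Gz$ at each boundary point $z$. Hence the ball is an ellipsoid. The only norms compatible with Vanishing Surprise are therefore the Euclidean ones, which underlie the imaging rules of Perea (2009). These satisfy Bounded Surprise by the Pythagorean inequality. They violate Caution, because a quadratic potential is not steep.

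## 4 Application to Persuasion

A sender knows the truth $\theta\in\Delta^\circ$ and has a continuous payoff that depends on the DM's final belief. He may make any finite number of statements, but each must be true. Let $R_\theta(\mu)\subseteq\Delta^\circ$ be the set of beliefs **reachable** from $\mu$ by a finite truthful history at $\theta$.

To describe generic distances, let $\Xi$ be the set of affine maps $\xi$ from $\Delta$ to the positive definite symmetric operators on $T$. This is an open cone in a finite-dimensional space. Given a smooth distance $d$, define another by
$$d^\xi_\mu(\pi)=d_\mu(\pi)+\tfrac12(\pi-\mu)\cdot\xi(\mu)(\pi-\mu).$$

**Theorem 4.**

*(i) If a DM with a regular rule learns, then the closure of $R_\theta(\mu)$ is $\{\nu\in\Delta^\circ:B(\theta,\nu)\le B(\theta,\mu)\}$.*

*(ii) If an IU DM has a Bayesian divergence that violates (5), then there are $\theta\in\Delta^\circ$ and $b<\infty$ such that $R_\theta(\mu)=\Delta^\circ$ whenever $\mathrm{KL}(\theta\|\mu)>b$.*

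*(iii) Let $n\ge5$, and fix any smooth distance $d$ and any $\theta\in\Delta^\circ$. For Lebesgue-almost every $\xi\in\Xi$, the IU rule with distance $d^\xi$ has $R_\theta(\mu)=\Delta^\circ$ for every $\mu\ne\theta$.*

By part (i), the sender's value is the maximum of his payoff subject to one constraint: the DM's accuracy may not fall. For Bayesian divergences satisfying (5), the constraint is $\mathrm{KL}(\theta\|\nu)\le\mathrm{KL}(\theta\|\mu)$, whatever $\sigma$ is. Part (ii) shows that the constraint can disappear as soon as $\sigma$ leaves the band.

Part (iii) shows that learning is exceptional among distances. The perturbation $\xi$ may be arbitrarily small, and the DM may start arbitrarily close to the truth. The obligation to be truthful then places no limit on the sender.

## 5 Related Literature

DKT (2023) introduce IU for events, together with Bayesian divergences and weighted IU. DKT (2025) extend it to sets of distributions, of which our statements are a special case. They single out KL and power divergences by axioms on one revision, and Trésor, van de Laar, and de Vries (2026) do so by invariance axioms. Zhao (2022) axiomatizes KL minimization for qualitative statements and studies their repetition. Ke, Wu, and Zhao (2024) study a rule for responding to recommendations. We instead start from an arbitrary regular rule and characterize its long-run performance.

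It is classical that exact Bregman projections reduce the distance to every feasible point, and that repeating them leads to convergence (Bregman, 1967; Csiszár, 1975; Bauschke and Borwein, 1997). Bregman potentials are also a standard way to prove mistake bounds (Cesa-Bianchi and Lugosi, 2006). The implication from (ii) to (i) in Theorem 2, and Corollary 1, adapt those arguments. Our contribution is the converse: every regular rule that learns has such a potential.

The closest converse we know is Csiszár (1991), who derives separable Bregman distances from locality and transitivity axioms. We assume neither, and the class we obtain is much larger than the class of Bregman projections. Li, Wang, Lee, and Arora (2022) use Lie brackets to study when a reparametrized gradient flow is a mirror flow, a related question in optimization.

Two ideas in the proofs are borrowed. The link between the absence of cycles and integrability goes back to Carathéodory (1909) in thermodynamics and to Ville in demand theory; see Hurwicz and Richter (1979). Lemma 2 is a version of it. The passage from half-spaces to linearity is modeled on the Blaschke–Kakutani characterization of ellipsoids (Kakutani, 1939), to which Example 3 is closely related.

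Learning from random signals has been studied for particular departures from Bayes' rule by Rabin and Schrag (1999), Epstein, Noor, and Sandroni (2010), and Cripps (2018), and for misspecified models by Frick, Iijima, and Ishii (2023). Example 2 parallels the contrast between under- and over-reaction in Epstein, Noor, and Sandroni (2010). Persuasion through one experiment is studied by Kamenica and Gentzkow (2011) and, for non-Bayesian receivers, by de Clippel and Zhang (2022) and DKT (2023). Our sender uses repeated verifiable statements instead.

## A Proofs

Throughout, $k=n-1\ge3$ is the dimension of $T$.

### A.1 Proof of Proposition 1

The minimizer exists by lower semicontinuity and is unique by strict convexity. If $\mu\notin H$, then $u\cdot\mu_H=c$, since otherwise a small step toward $\mu$ would stay in $H$ and lower the distance. For $\nu\ne\mu$ in $\Delta^\circ$ we have $\nabla d_\mu(\nu)\ne0$, and (1) is the first-order condition.

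For continuity, let $(\mu^j,H^j)\to(\mu,H)$, and let the posteriors converge along a subsequence to $\pi\in H$. Any $\nu\in\Delta^\circ$ with $u\cdot\nu>c$ eventually lies in $H^j$, so lower semicontinuity gives $d_\mu(\pi)\le d_\mu(\nu)$. Apply this to $(1-a)\mu_H+a\nu$, use convexity, and let $a\downarrow0$. This gives $d_\mu(\pi)\le d_\mu(\mu_H)$, so $\pi=\mu_H$.

The following estimates are uniform for $\mu$ in a compact set. We have $d_\mu(\mu_H)\le d_\mu(\mu+tu)=O(t^2)$. Since $d_\mu$ is convex and grows quadratically near $\mu$, it follows that $\mu_H-\mu=O(t)$. By (1), $g_\mu(\mu_H-\mu)+o(t)$ is a multiple of $u$. Together with $u\cdot(\mu_H-\mu)=t$, this yields the stated expansion. ∎

### A.2 Lemmas 1–3

A regular rule has **linear response** $G$ if the $G_\mu$ are invertible operators on $T$, continuous in $\mu$, and $w(\mu,u)$ is a positive multiple of $G_\mu^{-1}u$. Then $z\cdot G_\mu z>0$ for all $z\ne0$. Define a one-form on $\Delta^\circ$ by
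$$\omega_\theta(\mu)(z)=(\theta-\mu)\cdot G_\mu z.$$
A continuously differentiable path $\gamma$ in $\Delta^\circ$, defined on a compact interval, is **positive** if $\omega_\theta(\gamma)(\gamma')>0$ throughout.

**Lemma 1.** *Under linear response, the end point of a positive path is reachable from its starting point by a history whose surprises are all positive.*

*Proof.* For $\mu$ on the path and small $y\in T\setminus\{0\}$, let $H(\mu,y)$ be the statement with $u=G_\mu y/|G_\mu y|$ and surprise $|y|/|w(\mu,u)|$. Since $w(\mu,u)$ is a positive multiple of $y$, the posterior is $\mu+F_\mu(y)$, where $F_\mu$ is continuous and $F_\mu(y)=y+o(|y|)$ uniformly in $\mu$.

By compactness, there are $\delta\in(0,1)$ and $\kappa>0$ with the following property. For every sufficiently fine partition of the path, if $\mu$ and $\mu+b$ are consecutive points, then $b\ne0$ and
$$(\theta-\mu)\cdot G_\mu y\ge\kappa|G_\mu y|\qquad\text{whenever }|y-b|\le\delta|b|.$$
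After refining further, each such $H(\mu,y)$ has surprise at most $\kappa$, so it is true at $\theta$, and also $|F_\mu(y)-y|\le\delta|b|$. The map $y\mapsto b+y-F_\mu(y)$ therefore sends the ball $\{|y-b|\le\delta|b|\}$ into itself. Brouwer's theorem gives $y$ with $F_\mu(y)=b$. ∎

**Lemma 2.** *Suppose the response is linear, $G$ is continuously differentiable, and $\mu\ne\theta$. If $d\omega_\theta(\mu)$ does not vanish on $\ker\omega_\theta(\mu)$, then there is a closed positive path through $\mu$. Moreover, $\mu$ and any belief sufficiently close to it are reachable from each other.*

*Proof.* Write $\omega=\omega_\theta$. Choose $a,b\in\ker\omega(\mu)$ with $m=\frac12d\omega(\mu)(a,b)>0$, and choose $z$ with $\omega(\mu)(z)=1$. For $s\in[0,2\pi]$, let
$$h(s)=(\cos s-1)a+(\sin s)b,\qquad q(s)=(D_{h(s)}\omega)(\mu)(h'(s)).$$
The average of $q$ is $\frac12[(D_a\omega)(b)-(D_b\omega)(a)]=m$. Hence $p(s)=\int_0^s(m-q)$ vanishes at both $0$ and $2\pi$. The closed path $\gamma=\mu+\varepsilon h+\varepsilon^2pz$ satisfies
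$$\omega(\gamma)(\gamma')=\varepsilon^2(q+p')+o(\varepsilon^2)=\varepsilon^2m+o(\varepsilon^2),$$
so it is positive for small $\varepsilon$. For $\nu$ near $\mu$, adding $\frac s{2\pi}(\nu-\mu)$ or $(1-\frac s{2\pi})(\nu-\mu)$ to $\gamma$ preserves positivity. Now apply Lemma 1. ∎

If $G=\nabla^2V$ for a potential $V$, then $\omega_\theta=-dB(\theta,\cdot)$. Positive paths are then exactly those along which $B(\theta,\cdot)$ has a negative derivative.

For $z\in\mathbb S$, the function $r\mapsto B(\theta,\theta+rz)$ has derivative $r\,z\cdot\nabla^2V(\theta+rz)z>0$. Let $b_\theta(z)\in(0,\infty]$ be its supremum over the part of the ray inside $\Delta^\circ$. By the inverse function theorem, the set
$$O_\theta=\{(z,\beta):z\in\mathbb S,\ 0<\beta<b_\theta(z)\}$$
is open, and the point $P_\theta(z,\beta)$ on the ray $z$ at level $\beta$ is continuously differentiable on $O_\theta$. If $b_\theta\equiv\infty$, each sublevel set of $B(\theta,\cdot)$ is star-shaped with a continuous radial function, so it is compact in $\Delta^\circ$. Thus $V$ is steep if and only if $b_\theta\equiv\infty$ for all $\theta$.

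**Lemma 3.** *Suppose the response is $\nabla^2V$ for a steep potential $V$. If $0<B(\theta,\nu)<B(\theta,\mu)$, then $\nu\in R_\theta(\mu)$.*

*Proof.* Let $z(s)$ be a smooth path in $\mathbb S$ from the direction of $\mu-\theta$ to that of $\nu-\theta$. Let $\beta(s)$ decrease linearly from $B(\theta,\mu)$ to $B(\theta,\nu)$. The path $P_\theta(z(s),\beta(s))$ is positive, and Lemma 1 applies. ∎

### A.3 Proof of Theorem 1

In Steps 1 and 2, fix $\mu$ and write $w(u)=w(\mu,u)$. For nonzero $u$ outside $\mathbb S$, set $w(u)=w(u/|u|)$.

**Step 1. For each $v\in\mathbb S$, there is $\varphi_v\in\mathbb S$ such that $u\cdot v\ge0$ implies $\varphi_v\cdot w(u)\ge0$.**

Suppose not. By continuity of $w$ and compactness of $\mathbb S$, there are $\kappa>0$ and $u_1,\dots,u_m\in\mathbb S$ with $u_i\cdot v>0$ such that
$$\min_i z\cdot w(u_i)\le-2\kappa|z|\qquad\text{for all }z\in T.$$
Take $\theta=\mu+av\in\Delta^\circ$ with $a>0$. Choose $\rho>0$ and $t_0>0$ so small that the following holds whenever $|\nu-\mu|\le\rho$ and $0<t\le t_0$. The belief $\nu$ lies in $\Delta^\circ$, the statement with direction $u_i$ and surprise $t$ at $\nu$ is true at $\theta$, and its posterior is $\nu'=\nu+t(w(u_i)+e)$ with $|e|\le\kappa$.

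Let $M=\max_i|w(u_i)|+\kappa$. Choosing $i$ to minimize $(\nu-\mu)\cdot w(u_i)$ gives
$$|\nu'-\mu|^2\le|\nu-\mu|^2-2t\kappa|\nu-\mu|+t^2M^2.$$
Fix $t=\min\{t_0,\ \kappa\rho/M^2,\ \rho/(2M)\}$. If $|\nu-\mu|\ge\rho/2$, the display gives $|\nu'-\mu|\le|\nu-\mu|$. Otherwise, $|\nu'-\mu|\le\rho/2+tM\le\rho$. So there is an infinite truthful history with constant surprise $t$, contradicting Vanishing Surprise.

**Step 2. The response is linear.**

We use the following fact.

> **(D)** Let $L\subseteq T$ be a nonzero subspace, and let $F:\mathbb S\cap L\to T$ be continuous with $u\cdot F(u)>0$. Then the orthogonal projection of $F$ on $L$ meets every ray of $L$.

This is immediate if $\dim L=1$. Otherwise, the normalized projection is homotopic to the identity of the sphere, so it has degree one and is onto.

By (D), $w$ meets every ray of $T$. The half-spaces $\{z:\varphi_v\cdot z\ge0\}$ and $\{z:\varphi_{-v}\cdot z\ge0\}$ therefore cover $T$, which forces $\varphi_{-v}=-\varphi_v$. In particular, $\varphi_v$ is unique. Its graph is closed, so it is continuous in $v$. Moreover,
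$$u\cdot v=0\ \Longrightarrow\ \varphi_v\cdot w(u)=0.\tag{6}$$

By (6) and (D), the hyperplane $\varphi_v^\perp$ projects onto $v^\perp$, so it does not contain $v$. Also, $v$ is a positive multiple of some $w(u)$, and then $u\cdot v>0$. Hence $v\cdot\varphi_v>0$, and (D) applies to $\varphi$ as well.

Let $L$ be a nonzero proper subspace, and let $W(L)$ be the span of $w(\mathbb S\cap L)$. By (6), $W(L)$ is orthogonal to the span of $\varphi(\mathbb S\cap L^\perp)$. By (D), these two spans have dimensions at least $\dim L$ and $k-\dim L$. So $\dim W(L)=\dim L$, and $W(L)$ projects isomorphically onto $L$. By (D) again, $w(\mathbb S\cap L)$ meets every ray of $W(L)$. The same holds for $L=T$, with $W(T)=T$. Thus $w$ induces a surjective self-map of the projective space of $T$ that sends projective lines onto projective lines.

This map is injective. Suppose that $u_1,u_2$ are independent and that $w(u_1),w(u_2)$ span the same line $\ell$. Take a three-dimensional subspace $L$ containing $u_1,u_2$, and let
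$$N=\{u\in L\setminus\operatorname{span}(u_1,u_2):w(u)\notin\ell\}.$$
This set is open in $L$. For $u\in N$, the plane $Q(u)=\ell+\mathbb Rw(u)$ equals both $W(\operatorname{span}(u,u_1))$ and $W(\operatorname{span}(u,u_2))$. Passing from $u$ to $au+bu_1$, and then to $au+bu_1+b'u_2$, shows that $Q$ is locally constant on $N$. It therefore takes countably many values. Hence $w(\mathbb S\cap L)$ lies in countably many planes, namely these and $W(\operatorname{span}(u_1,u_2))$. This is impossible, since it meets every ray of the three-dimensional space $W(L)$.

The fundamental theorem of projective geometry states that a bijection of a real projective space of dimension at least two that sends lines onto lines is induced by an invertible linear map (Artin, 1957, Chapter II). So $w(u)$ is a nonzero multiple of $Ku$ for some invertible $K$. The multiple is continuous on the connected set $\mathbb S$, so we may take it to be positive.

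It remains to choose $K$ smoothly in $\mu$. Fix an orthonormal basis $f_1,\dots,f_k$ of $T$, and let $f=\sum_if_i$. The vectors $w(\mu,f_i)$ are independent. Define $a_i(\mu)$ by $\sum_ia_i(\mu)w(\mu,f_i)=w(\mu,f)$, and set $K_\mu f_i=a_i(\mu)w(\mu,f_i)$. This is a positive multiple of the $K$ just found, and it is twice continuously differentiable in $\mu$. Let $G_\mu=K_\mu^{-1}$.

**Step 3. $G$ is a positive function times a Hessian.**

By Lemma 1, a closed positive path would give a cycle of true statements with positive surprises, contradicting Vanishing Surprise. By Lemma 2, therefore,
$$\omega_\theta\wedge d\omega_\theta=0\quad\text{on }\Delta^\circ,\text{ for every }\theta\in\Delta^\circ.\tag{7}$$

Use affine coordinates $\mu^1,\dots,\mu^k$ associated with the basis $(f_i)$. The one-forms $\eta_i=\sum_jG_{ij}\,d\mu^j$ form a basis at every point. With $v=\theta-\mu$,
$$\omega_\theta=\sum_iv^i\eta_i,\qquad d\omega_\theta=\Omega+\sum_iv^i\,d\eta_i,\qquad\text{where }\Omega=-\sum_{i,j}G_{ij}\,d\mu^i\wedge d\mu^j.$$
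For fixed $\mu$, (7) is a polynomial identity in $v$ on a neighborhood of zero. Its linear and quadratic parts must vanish separately:
$$\eta_i\wedge\Omega=0,\qquad \eta_i\wedge d\eta_j+\eta_j\wedge d\eta_i=0\qquad\text{for all }i,j.\tag{8}$$
Since $k\ge3$, a two-form whose wedge product with every one-form vanishes is zero. Thus $\Omega=0$, so $G$ is symmetric and hence positive definite.

Taking $i=j$ in (8) gives $d\eta_i=\tau_i\wedge\eta_i$ for some one-forms $\tau_i$. Taking $i\ne j$ then gives $(\tau_i-\tau_j)\wedge\eta_i\wedge\eta_j=0$. So for each $l$, the coefficient of $\eta_l$ in $\tau_i$ is the same for all $i\ne l$. Let $\tau$ be the one-form with these common coefficients. Then
$$d\eta_i=\tau\wedge\eta_i\qquad\text{for all }i.$$
The coefficients of $\tau$ are coefficients of the $d\eta_i$ in the basis $\eta_l\wedge\eta_i$, so $\tau$ is continuously differentiable.

Differentiating gives $0=d\tau\wedge\eta_i-\tau\wedge\tau\wedge\eta_i=d\tau\wedge\eta_i$ for all $i$. Hence $d\tau=0$. Since $\Delta^\circ$ is convex, $\tau=-d\chi$ for some function $\chi$. Each $e^\chi\eta_i$ is then closed, so it equals $dp_i$ for some function $p_i$. The Jacobian of $p=(p_1,\dots,p_k)$ is the symmetric matrix $e^\chi G$. Hence $p=\nabla V$ with $\nabla^2V=e^\chi G$. This proves (3).

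**Step 4. Uniqueness.**

Suppose $\tilde V$ also satisfies (3). Every vector is then an eigenvector of $\nabla^2\tilde V\,[\nabla^2V]^{-1}$, so this operator equals $\kappa(\mu)I$ with $\kappa>0$. In the local coordinates $p=\nabla V$, the map $\nabla\tilde V$ has Jacobian $\kappa I$. Locally, its $i$th component depends only on $p_i$. So $\kappa$ depends only on $p_1$, and also only on $p_2$. Thus $\kappa$ is constant, and $\tilde V-\kappa V$ is affine. ∎

### A.4 Proof of Theorem 2

**(ii) implies (i).** Fix $\theta$ and $\mu_0$. Every truthful history stays in the compact set $C=\{\mu:B(\theta,\mu)\le B(\theta,\mu_0)\}\subset\Delta^\circ$, which gives Caution. The set of triples $(\mu,u,c)$ with $\mu\in C$ and $u\cdot\mu+\varepsilon\le c\le u\cdot\theta$ is compact. On it, $B(\theta,\mu)-B(\theta,\mu_H)$ is continuous and positive, so it is at least some $\delta>0$. Hence at most $B(\theta,\mu_0)/\delta$ surprises exceed $\varepsilon$.

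Clearly (i) implies (iii). For the remaining implications, assume Vanishing Surprise and Caution, and let $V$ be given by Theorem 1. Caution implies that all posteriors lie in $\Delta^\circ$.

**Step 1. $V$ is steep.**

Suppose that $b_{\theta'}(z)<\infty$ for some $\theta'$ and $z$. Let $f(r)=V(\theta'+rz)$ on the maximal interval $[0,R)$, so that $b_{\theta'}(z)=\int_0^Rrf''(r)\,dr$. For $\theta=\theta'+az$ with $0<a<R$,
$$b_\theta(z)=\int_a^R(r-a)f''(r)\,dr,\qquad B(\theta,\theta')=\int_0^a(a-r)f''(r)\,dr.$$
As $a\uparrow R$, the first expression tends to zero, while the second is positive and increasing. Fix $a$ with $b_\theta(z)<B(\theta,\theta')$.

Let $z(s)$, $s\in[0,1]$, be a smooth path in $\mathbb S$ from $-z$ to $z$. Let $\beta(s)$ decrease linearly from $B(\theta,\theta')$ to a number larger than $b_\theta(z)$. The pair $(z(s),\beta(s))$ starts in the open set $O_\theta$ and ends outside it. Let $s^*$ be its first exit time, and set $\gamma(s)=P_\theta(z(s),\beta(s))$ for $s<s^*$.

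As $s\uparrow s^*$, $\gamma(s)$ has no limit point in $\Delta^\circ$, because such a point would put $(z(s^*),\beta(s^*))$ in $O_\theta$. Applying Lemma 1 to successive compact pieces of $\gamma$ gives a truthful history that comes arbitrarily close to the boundary. This contradicts Caution.

**Step 2. If $\theta\in H$ and $\mu\notin H$, then $B(\theta,\mu_H)\le B(\theta,\mu)$.**

Otherwise, since $\mu\ne\theta$, Lemma 3 shows that $\mu$ is reachable from $\mu_H$. Repeating the resulting cycle contradicts Vanishing Surprise.

**Step 3. Under Bounded Surprise, the inequality is strict.**

Suppose equality holds, and let $t=t(\mu,H)>0$. Put $\mu^a=(1-a)\mu+a\theta$, and choose $\bar a\in(0,1)$ such that $t(\mu^a,H)>t/2$ for all $a\le\bar a$. For each $a\in(0,\bar a]$, we have $B(\theta,\mu^a)<B(\theta,\mu)=B(\theta,\mu_H)$. By continuity of the rule, there is $a'\in(0,a)$ with
$$B\big(\theta,(\mu^{a'})_H\big)>B(\theta,\mu^a).$$
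By Lemma 3, $\mu^a$ is reachable from $(\mu^{a'})_H$.

Working backward from $\bar a$, we obtain for any $N$ numbers $0<a_1<\dots<a_N$ such that $\mu^{a_{i+1}}$ is reachable from $(\mu^{a_i})_H$. Also, $\mu^{a_1}$ is reachable from $\mu$. This gives a history from $\mu$ with $N$ surprises larger than $t/2$, a contradiction. So (i) implies (ii).

**Step 4. Without overshooting, the inequality is strict.**

We have $\mu_H\ne\mu$, since otherwise repeating $H$ would violate Vanishing Surprise. The function
$$A(\pi)=B(\pi,\mu)-B(\pi,\mu_H)$$
is affine in $\pi$, and $A(\mu)<0<A(\mu_H)$. By Step 2, it is nonnegative on $H\cap\Delta^\circ$. If it vanished at some $\theta\in H\cap\Delta^\circ$, then $\theta$ would be a local minimizer of a nonconstant affine function on a half-space. This forces $A(\pi)=\lambda(u\cdot\pi-c)$ with $\lambda>0$. But then $A(\mu_H)\le0$, because the rule does not overshoot, a contradiction. So (iii) implies (ii).

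**The potential satisfies (3).** Let $V$ give an accuracy representation. If $u\cdot(\theta-\mu)>0$, the statement with direction $u$ and a small surprise is true at $\theta$. Expanding (2) to first order gives $(\theta-\mu)\cdot\nabla^2V(\mu)w(\mu,u)\ge0$. Since this holds for all such $\theta$, the nonzero vector $\nabla^2V(\mu)w(\mu,u)$ is a positive multiple of $u$. ∎

### A.5 Proof of Corollary 1

By Caution, the beliefs have a limit point $\nu\in\Delta^\circ$. Suppose that $\nu$ violates some of the statements. Choose $\varepsilon,\delta>0$ such that each violated statement has surprise larger than $\varepsilon$ at every belief in $D=\{\mu:B(\nu,\mu)\le\delta\}$.

The history visits $D$ at arbitrarily late dates. By (2), with $\nu$ in place of $\theta$, it stays in $D$ until the next statement that $\nu$ violates. That statement has surprise larger than $\varepsilon$, contradicting Bounded Surprise. So $\nu$ satisfies all the statements. Then $B(\nu,\mu_j)$ is nonincreasing and has a subsequence tending to zero. Hence $\mu_j\to\nu$. ∎

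### A.6 Proof of Proposition 2

Let $\mu\notin H$ and $z\in\mathbb R^S$. We claim that $\theta\cdot z>0$ for all $\theta\in H\cap\Delta^\circ$ if and only if there is $\lambda\ge0$ with $z\ge\lambda x_H$ and $z\ne\lambda x_H$.

The "if" part is immediate. Conversely, $\theta\cdot z\ge0$ on $H$ by continuity, so Farkas' lemma gives $z\ge\lambda x_H$ for some $\lambda\ge0$. Equality is impossible, because some $\theta\in\Delta^\circ$ has $\theta\cdot x_H=0$.

Taking $z=\log(\mu_H/\mu)$ shows that the condition in the proposition is equivalent to an accuracy representation with the logarithmic score. By Theorem 2, it remains to show that a proportional DM who learns has this score.

Let $V$ be her potential, let $F_\mu$ be the Hessian of $\sum_s\mu_s\log\mu_s$, and let $u_s=e_s-\frac1n\mathbf 1$. Proportionality and (3) imply that $[\nabla^2V(\mu)]^{-1}u_s$ is a positive multiple of $e_s-\mu$. Also, $F_\mu(e_s-\mu)=u_s/\mu_s$. So each $u_s$ is an eigenvector of $F_\mu[\nabla^2V(\mu)]^{-1}$ with a positive eigenvalue. The $n$ vectors $u_s$ sum to zero, and any $n-1$ of them are independent, so the eigenvalues coincide. Thus the logarithmic potential also satisfies (3), and uniqueness completes the proof. ∎

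### A.7 Proof of Theorem 3

For a Bayesian divergence, $g_\mu$ is a positive multiple of $F_\mu$. So Lemma 3 applies with $B=\mathrm{KL}$, whether or not the DM learns. By (1), for distinct $\mu,\nu\in\Delta^\circ$ and $r=\nu/\mu$, a statement true at $\theta$ moves $\mu$ to $\nu$ if and only if
$$\theta\cdot\psi(r)\ge\nu\cdot\psi(r).\tag{9}$$

Suppose (5) holds. Then $\sigma'(0+)=\infty$. At any boundary point of $\Delta$, either the distance is infinite or its derivative toward a point of $H\cap\Delta^\circ$ is $-\infty$. So all posteriors lie in $\Delta^\circ$. If $\nu=\mu_H\ne\mu$ and $\theta\in H\cap\Delta^\circ$, then (5) and (9) give
$$\mathrm{KL}(\theta\|\mu)-\mathrm{KL}(\theta\|\nu)=\theta\cdot\log r\ \ge\ \theta\cdot\psi(r)\ \ge\ \nu\cdot\psi(r)\ \ge\ \nu\cdot(1-1/r)=0.$$
The argument of Step 4 in A.4 makes this inequality strict. By Theorem 2, the DM learns.

If (5) fails, Theorem 4(ii), whose proof below does not use Theorem 3, gives two distinct beliefs that are reachable from each other. This cycle violates Vanishing Surprise. ∎

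### A.8 Proof of Theorem 4

**Part (i).** By (2), $R_\theta(\mu)$ lies in the stated set. By Lemma 3, it contains every $\nu$ with $0<B(\theta,\nu)<B(\theta,\mu)$. These points are dense in the stated set when $\mu\ne\theta$, and the case $\mu=\theta$ is trivial.

**Part (ii).** Suppose (5) fails at $r_1$, so that $r_1\ne1$. Take $r_2$ close to $1$ and on the other side of $1$ from $r_1$, and let $r=(r_1,r_2,1,\dots,1)$. We first find $\theta,\nu\in\Delta^\circ$ with
$$\nu\cdot(1/r)=1,\qquad\theta\cdot\psi(r)>\nu\cdot\psi(r),\qquad\theta\cdot\log r<0.\tag{10}$$

Let $p$ and $q$ be the distributions on $\{1,2\}$ with $p\cdot\log r=0$ and $q\cdot(1-1/r)=0$. As $r_2\to1$, each puts on state 1 a weight of exact order $|r_2-1|$. Meanwhile, $\psi(r_2)$, $\log r_2$, and $1-1/r_2$ differ by $o(|r_2-1|)$. Let $\rho$ be uniform on $\{3,\dots,n\}$.

*Case 1: $\psi(r_1)>\log r_1$.* For $r_2$ close to $1$, we have $p\cdot\psi(r)=p\cdot(\psi(r)-\log r)>0$. Choose $\theta\in\Delta^\circ$ near $p$ with $\theta\cdot\log r<0$ and $\theta\cdot\psi(r)>0$. Then take $\nu=aq+(1-a)\rho$ with $a>0$ small.

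*Case 2: $\psi(r_1)<1-1/r_1$.* Similarly, $q\cdot\psi(r)<0$. Take $\nu=(q+\rho)/2$, and choose $\theta\in\Delta^\circ$ sufficiently near $\rho$ with $\theta\cdot\log r<0$.

In both cases (10) holds. It continues to hold when we move mass of $\nu$ from state 4 to state 3. Let $\nu^\varepsilon$ be the result when state 4 is left with mass $\varepsilon\in(0,\nu_4]$, and let $\mu^\varepsilon=\nu^\varepsilon/r\in\Delta^\circ$. By (9), a statement true at $\theta$ moves $\mu^\varepsilon$ to $\nu^\varepsilon$. In particular, $\mu^\varepsilon\ne\theta$. This move raises $\mathrm{KL}(\theta\|\cdot)$ by the fixed amount $\delta=-\theta\cdot\log r>0$.

The level $\mathrm{KL}(\theta\|\mu^\varepsilon)$ is continuous in $\varepsilon$ and tends to infinity as $\varepsilon\to0$. Let $b$ be its value at $\varepsilon=\nu_4$. Every level $\beta\ge b$ then contains a belief from which one true statement leads to level $\beta+\delta$.

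Start from any $\mu$ with $\mathrm{KL}(\theta\|\mu)>b$. By Lemma 3, the sender can reach such a belief at level $b$, and then jump to level $b+\delta$. He can next reach such a belief at level $b+\delta/2$, jump again, and so on. The levels attained are unbounded, so by Lemma 3 every belief in $\Delta^\circ\setminus\{\theta\}$ is reachable. By (1), $\theta$ is reachable in one step.

**Part (iii).** The rule with distance $d^\xi$ has linear response $G=g+\xi$. Let $M=\Delta^\circ\setminus\{\theta\}$. For $\mu\in M$, write $v=\theta-\mu$. Since $\omega_\theta(\mu)(v)>0$, we can identify $\ker\omega_\theta(\mu)$ with $T/\mathbb Rv$, which does not depend on $\xi$. The restriction of $d\omega_\theta(\mu)$ to $\ker\omega_\theta(\mu)$ then defines a section $\Phi(\cdot,\xi)$ of a fixed vector bundle over $M$, and $\Phi$ is smooth in $(\mu,\xi)$. The bundle has rank $\binom{k-1}2\ge3$, because $k\ge4$.

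We claim that $\partial_\xi\Phi(\mu,\xi)$ is onto the fiber. Let $\rho$ be any two-form on $T$ with $\rho(\cdot,v)=0$, and let $\alpha=\omega_\theta(\mu)/\omega_\theta(\mu)(v)$. Let $\zeta$ be the affine family of symmetric operators defined by $\zeta(\mu)=0$ and
$$z\cdot(D_a\zeta)z'=\alpha(z)\rho(a,z')+\alpha(z')\rho(a,z).$$
Varying $\xi$ in the direction $\zeta$ leaves $\omega_\theta(\mu)$ unchanged. It changes $d\omega_\theta(\mu)(a,b)$ at the rate
$$v\cdot(D_a\zeta)b-v\cdot(D_b\zeta)a=2\rho(a,b).$$
This proves the claim.

The parametric transversality theorem states that if a smooth family of maps is jointly transverse to a submanifold, then so is almost every member of the family (Guillemin and Pollack, 1974, Chapter 2). Hence, for almost every $\xi$, the zero set $Z$ of $\Phi(\cdot,\xi)$ is empty or is a closed submanifold of $M$ of codimension at least three. So $M\setminus Z$ is connected and dense. By Lemma 2, the classes of mutual reachability in $M\setminus Z$ are open. There is therefore only one class.

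Finally, let $\mu,\nu\in M$. Short segments in directions close to $\theta-\mu$ are positive, so a nonempty open set is reachable from $\mu$. Likewise, $\nu$ is reachable from every point of some nonempty open set. Both sets meet $M\setminus Z$, so $\nu\in R_\theta(\mu)$. By (1), $\theta\in R_\theta(\mu)$ as well. ∎
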